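\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\oX}{\overline{X}}

\title{A short proof of property $P_{naive}$\\ for acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abbott and Dahmani showed that, in an acylindrically hyperbolic group without non-trivial finite normal subgroups, finitely many elliptic subgroups always have a common ping-pong partner. They deduced that these groups have property $P_{naive}$. We obtain both results from one short argument, which needs a single four-point estimate and three textbook facts about the Gromov boundary.
\end{abstract}

The Ping-Pong lemma produces a free product from a set that two subgroups move in opposite ways. For a prescribed subgroup, the difficulty is to find a set that each of its non-trivial elements moves off itself. In this note we find such a set, for several subgroups at once, by a minimality argument.

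A group $G$ has \emph{property $P_{naive}$} if for all $h_1,\dots,h_n\in G\setminus\{1\}$ there is $\gamma\in G$ of infinite order such that the natural map $\langle h_i\rangle*\langle\gamma\rangle\to G$ is injective for every $i$. The property was introduced by Bekka, Cowling and de la Harpe \cite{BCH} as a criterion for $C^*$--simplicity. In the absence of non-trivial finite normal subgroups, it was proved for non-elementary relatively hyperbolic groups in \cite{AM}, for many cubical groups in \cite{KS}, and for all acylindrically hyperbolic groups in \cite{AD}.

An isometric action of $G$ on a hyperbolic space $X$ is \emph{acylindrical} if to each $\epsilon\geq0$ correspond $R$ and $M$ such that, whenever $d(x,y)\geq R$, at most $M$ elements of $G$ move both $x$ and $y$ by at most $\epsilon$. An element is \emph{elliptic} if its orbits are bounded, and \emph{loxodromic} if its orbit maps $\mathbb Z\to X$ are quasi-isometric embeddings. As in \cite{AD}, an \emph{elliptic subgroup} is one that consists of elliptic elements. We call the action \emph{non-elementary} if there are two loxodromic elements with no common fixed point at infinity. For acylindrical actions on geodesic spaces, this is the same as having more than two limit points \cite[Theorem 1.1]{O}. Groups with a non-elementary acylindrical action on a hyperbolic space are called \emph{acylindrically hyperbolic}.

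\begin{thm}\label{main}
Suppose that $G$ acts non-elementarily and acylindrically on a hyperbolic space $X$, and that $G$ has no non-trivial finite normal subgroup. Let $H_1,\dots,H_n$ be subgroups of $G$, each of which is elliptic or cyclic. Then there is a loxodromic element $\gamma\in G$ such that the natural map $H_i*\langle\gamma\rangle\to G$ is injective for every $i$.
\end{thm}

For elliptic subgroups and cobounded actions, this is \cite[Theorem 0.1]{AD}. Taking $H_i=\langle h_i\rangle$ gives the other main result of that paper.

\begin{cor}\label{naive}
Acylindrically hyperbolic groups without non-trivial finite normal subgroups have property $P_{naive}$.
\end{cor}

Here is the plan. Acylindricity provides an open set $U\subset X\cup\partial X$ that meets only finitely many of its translates by elements of $\bigcup_i H_i$. We choose $U$ so that these elements are as few as possible. Some finite subset of $\partial X$ has trivial pointwise stabilizer, and it can be pushed into $U$. So any non-trivial element that remains moves a point of $U$, and we could discard it by shrinking $U$. Hence none remains, and we play ping-pong with $U$ and its complement.

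The proof in \cite{AD} builds $\gamma$ by an induction on products of loxodromic elements, and establishes freeness by a local-to-global argument for quasi-geodesics. To reach Corollary \ref{naive}, it changes the space by the cone-off theorem of \cite{DGO}. Abbott and Hull \cite{AH} later gave a generalization using random walks. The work closest to this note is that of Yang \cite{Y}, who gives an elementary proof of $P_{naive}$ using the action on the boundary, for a class of actions that he calls tamed. In \cite{Y}, boundary points with trivial stabilizer come from Myrberg limit points; that paper also records a short proof of topological freeness due to Le Boudec. Rybak \cite{R} derives topological freeness from the triviality of the monolith, which she proves using hyperbolically embedded subgroups.

Our argument uses none of these tools, and it does not use the maximal elementary subgroup of a loxodromic element. Elliptic subgroups, finite or infinite, and loxodromic cyclic subgroups are treated together, with no change of space. The same estimate gives both the initial set $U$ and the finite set with trivial stabilizer.

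The simplification lies in this arrangement, since the separate steps have precedents. Ping-pong at infinity is the method of \cite{BCH}, and Kar and Sageev \cite[Proposition 19]{KS} find a half-space with the role of our $U$. Lemma \ref{finite} is a form of the classical proper discontinuity outside the limit set; compare \cite[Lemma 3.19]{C}. Lemma \ref{push} is a standard use of north--south dynamics. Finiteness of the stabilizers of triples, and the shrinking of open sets, are familiar from convergence groups and Powers groups; see \cite{MOY,HP}.

\section{Fixed points of loxodromic elements}

Throughout, $G$ and $X$ are as in Theorem \ref{main}. Hyperbolicity means that there is $\delta\geq0$ such that
\[
d(w,x)+d(y,z)\leq\max\{d(w,y)+d(x,z),\ d(w,z)+d(x,y)\}+2\delta
\]
for all $w,x,y,z\in X$. Fix $o\in X$, and write $|x|=d(o,x)$ and $(x\cdot y)=\frac12(|x|+|y|-d(x,y))$. Let $\oX=X\cup\partial X$. Open sets and closures always refer to $\oX$. The \emph{limit set} of a subset $F\subset G$ is $\Lambda(F)=\overline{Fo}\cap\partial X$.

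We use the following facts, which hold in every hyperbolic space and have nothing to do with acylindricity. See \cite[\S\S8.1--8.2]{G}, or \cite[Chapters 3, 6 and 7]{DSU} for spaces that need not be proper or geodesic.

\begin{enumerate}[label=(F\arabic*)]
\item The space $\oX$ is metrizable, $X$ is dense in it, and isometries of $X$ extend to homeomorphisms of $\oX$. If $x_j,y_j\in X$ satisfy $x_j\to\xi\in\partial X$ and $(x_j\cdot y_j)\to\infty$, then $y_j\to\xi$.
\item A loxodromic isometry $g$ fixes exactly two points $g^+,g^-$ of $\partial X$. Given neighborhoods $U^\pm$ of $g^\pm$, we have $g^{\pm k}(\oX\setminus U^\mp)\subset U^\pm$ for all large $k$.
\item A group of isometries containing no loxodromic element has at most one point in its limit set.
\end{enumerate}

For $F\subset G$ and $U\subset\oX$, put
\[
F(U)=\{f\in F\mid fU\cap U\neq\emptyset\}.
\]
The first lemma contains our only estimate and our only use of acylindricity.

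\begin{lemma}\label{finite}
Let $F=F^{-1}$ be a subset of $G$, and let $t\in G$ be loxodromic with $t^+\notin\Lambda(F)$. Then $F(U)$ is finite for some open neighborhood $U$ of $t^+$.
\end{lemma}

\begin{proof}
Since $t^{-k}o\to t^-$, the closure of $A=Fo\cup\{t^{-k}o\mid k\geq0\}$ does not contain $t^+$. By (F1), there is an open neighborhood $V$ of $t^+$ such that $(x\cdot y)$ is bounded for $x\in V\cap X$ and $y\in A$. That is, for some $c\geq0$,
\begin{equation}\label{away}
|x|+|y|\leq d(x,y)+c\qquad\text{for all } x\in V\cap X,\ y\in A.
\end{equation}
By acylindricity, we can choose $m\geq 0$ so that only finitely many elements of $G$ move both $o$ and $p=t^mo$ by at most $2c+2\delta$. Let $U=V\cap t^mV$. Applying \eqref{away} to the pair $(t^{-m}x,t^{-m}o)$ gives
\begin{equation}\label{between}
|p|+d(p,x)\leq|x|+c\qquad\text{for all } x\in U\cap X.
\end{equation}

Let $f\in F(U)$. As $X$ is dense, there is $x\in X$ with $x,fx\in U$. Applying \eqref{away} to the pairs $(x,f^{-1}o)$ and $(fx,fo)$ gives
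\[
|x|+|fo|\leq|fx|+c\qquad\text{and}\qquad|fx|+|fo|\leq|x|+c.
\]
Thus $|fo|\leq c$ and $|x|\leq|fx|+c$. Now \eqref{between}, applied to $x$ and to $fx$, yields
\begin{align*}
|p|+d(fp,fx)&=|p|+d(p,x)\leq|fx|+2c,\\
|fp|+d(p,fx)&\leq c+|p|+d(p,fx)\leq|fx|+2c.
\end{align*}
By hyperbolicity for the four points $p,fp,o,fx$, we get $d(p,fp)+|fx|\leq|fx|+2c+2\delta$. So $f$ moves both $o$ and $p$ by at most $2c+2\delta$, which leaves finitely many possibilities for $f$.
\end{proof}

Fix loxodromic elements $a,b\in G$ with no common fixed point, and let $Z=Ga^+\subset\partial X$. Each point of $Z$ is the attracting point of a conjugate of $a$. The set $Z$ is infinite, because the points $b^ka^+$ converge to $b^+$ and differ from it.

\begin{lemma}\label{push}
If $U$ is an open set meeting $Z$, then every finite set $S\subset\partial X$ has a $G$--translate contained in $U$.
\end{lemma}

\begin{proof}
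After translating $U$, we may assume that $a^+\in U$. For each $s\in S$, the sequence $b^ks$ either converges to $b^+$ or is constant at $b^-$. Hence $a^-\notin b^kS$ for some $k$, and then $a^lb^kS\subset U$ for large $l$.
\end{proof}

\begin{lemma}\label{base}
Some finite set $S\subset Z$ has trivial pointwise stabilizer in $G$.
\end{lemma}

\begin{proof}
Let $K$ be the pointwise stabilizer of three distinct points of $Z$. It contains no loxodromic element, so by (F3) one of these points lies outside $\Lambda(K)$. By Lemma \ref{finite}, this point has a neighborhood $U$ with $K(U)$ finite. But $K$ fixes the point, so $K(U)=K$, and $K$ is finite.

We may therefore choose a finite set $S\subset Z$ whose pointwise stabilizer is finite of least possible order. Adding a point to $S$ cannot make this group smaller, so it is the kernel of the action of $G$ on $Z$. Being finite and normal, it is trivial.
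\end{proof}

\section{Ping-pong with one open set}

\begin{prop}\label{wander}
Let $F=F^{-1}$ be a subset of $G$ with $Z\not\subset\Lambda(F)$. Then there is an open set $U$ meeting $Z$ such that $fU\cap U=\emptyset$ for all $f\in F\setminus\{1\}$.
\end{prop}

\begin{proof}
By Lemma \ref{finite}, there is an open set $U$ meeting $Z$ with $F(U)$ finite. Choose one for which $F(U)$ has the fewest elements, and suppose that $1\neq f\in F(U)$. By Lemmas \ref{push} and \ref{base}, the set $U\cap Z$ contains a finite set with trivial pointwise stabilizer. So $f\xi\neq\xi$ for some $\xi\in U\cap Z$. Since $\oX$ is Hausdorff, $\xi$ has an open neighborhood $U'\subset U$ with $fU'\cap U'=\emptyset$. Then $F(U')\subset F(U)\setminus\{f\}$, contrary to the choice of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $H_i$ either contains no loxodromic element or is generated by a single one. By (F3) and (F2), it has at most two limit points. Thus $F=H_1\cup\dots\cup H_n$ has finite limit set. As $Z$ is infinite, Proposition \ref{wander} gives an open set $U$ meeting $Z$ such that
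\begin{equation}\label{ping}
hU\subset\oX\setminus U\qquad\text{for all } h\in F\setminus\{1\}.
\end{equation}
By Lemma \ref{push}, applied to $\{a^+,a^-\}$, some conjugate of $a$ has both fixed points in $U$. By (F2), a large power $\gamma$ of this conjugate satisfies
\begin{equation}\label{pong}
\gamma^k(\oX\setminus U)\subset U\qquad\text{for all } k\neq0.
\end{equation}

Fix $i$. Since $\gamma$ has infinite order, we may assume that $H_i\neq\{1\}$, and then $\oX\setminus U$ is non-empty by \eqref{ping}. Every non-trivial element of the abstract free product $H_i*\langle\gamma\rangle$ is conjugate, by a power of $\gamma$, to a word
\[
\gamma^{k_0}h_1\gamma^{k_1}\cdots h_r\gamma^{k_r},
\]
where $r\geq0$, all $k_j\neq0$, and all $h_j\in H_i\setminus\{1\}$. By \eqref{ping} and \eqref{pong}, such a word maps $\oX\setminus U$ into $U$. It is therefore non-trivial in $G$.
\end{proof}

The proof uses less than was assumed. Of the subgroups $H_i$, it requires only that their limit sets do not cover $Z$. Of the action, it requires acylindricity only to choose $m$ in Lemma \ref{finite}, and only when $t$ is conjugate to $a$. It is thus enough that $a$ be a WPD element in the sense of \cite{BF}, which is the setting of \cite{AH}.

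\section{Boundaries}

Lemmas \ref{push} and \ref{base} also give the topological freeness studied in \cite{AD,Y,R}. In the cobounded case considered in \cite{AD}, the set $\Lambda(G)$ is all of $\partial X$.

\begin{prop}
No non-trivial element of $G$ fixes pointwise a non-empty relatively open subset of $\Lambda(G)$.
\end{prop}

\begin{proof}
For a non-elementary action, every orbit in $\Lambda(G)$ is dense in $\Lambda(G)$ \cite[\S7.4]{DSU}. So an open set $U$ that meets $\Lambda(G)$ also meets $Z$. By Lemmas \ref{push} and \ref{base}, the subset $U\cap Z$ of $U\cap\Lambda(G)$ has trivial pointwise stabilizer.
\end{proof}

\end{document}
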